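\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ek}{\varepsilon_\kappa}
\newcommand{\nm}[1]{\Vert #1\Vert}
\title{Optimal rate in the vanishing conductivity limit for the 1D compressible Navier-Stokes system with finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let the heat conductivity $\kappa$ tend to zero in the one-dimensional periodic Navier-Stokes equations for an ideal gas with constant viscosity. The initial data are only assumed to have finite energy and bounded density. We prove that the system without conduction has a unique global solution for such data, and that trajectories and velocities converge to it in $L^2$ at the rate $\sqrt{\kappa|\ln\kappa|}$. This rate is optimal, logarithm included. For integrable data without vacuum, the density, the momentum and the energy converge strongly, uniformly in time. For ``\`a la Hoff'' data, for which convergence was known without a rate, the optimal rate is $\sqrt\kappa$.
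\end{abstract}

\section*{Introduction}

A viscous and heat-conducting ideal gas on the torus $\T=\R/\mathbb Z$ is described by
\begin{equation}\tag{$NS_\kappa$}
\left\{\begin{aligned}
\partial_t\rho+\partial_x(\rho u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\\
\partial_t(\rho E)+\partial_x(\rho Eu)&=\partial_x(\sigma u+\kappa\partial_x\theta).
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$, $\theta$ are the density, the velocity and the temperature, $E=u^2/2+c_v\theta$ is the specific total energy and $\sigma=\mu\partial_xu-R\rho\theta$ is the Cauchy stress. The constants $\mu,c_v,R$ are positive. After a change of units and of Galilean frame, which turns $\kappa$ into $\kappa/(\mu c_v)$, we may assume that $\mu=c_v=\int\rho=1$ and $\int\rho u=0$. We are interested in the limit $\kappa\to0$, and take $\kappa\le1$.

For fixed $\kappa>0$, global existence for large regular data is due to Kazhikhov and Shelukhin \cite{KS}. Discontinuous data were treated by Amosov and Zlotnik \cite{AZ,ZA}, Hoff \cite{Ho}, and Chen, Hoff and Trivisa \cite{CHT}, among others. Li \cite{Li19} allowed vacuum for regular data. The estimates of these works use the positivity of $\kappa$.

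For $\kappa=0$, Li \cite{Li20} proved global well-posedness, vacuum being allowed, by means of a parabolic equation for $\sigma$. Bresch, Burtea, Gonin-{}-Joubert and Lagouti\`ere \cite{BBGL} considered discontinuous and oscillating densities and temperatures. In both papers the initial velocity is in $H^1$ and the initial pressure is bounded.

Vasseur and Wang \cite{VW} studied the limit $\kappa\to0$ towards a contact discontinuity and obtained a rate for well-prepared data; see also \cite{FLV}. The closest result to ours is that of Gonin-{}-Joubert \cite[Theorem 4]{GJ}. It concerns ``\`a la Hoff'' data: $u_0\in H^1$, and $\rho_0,\theta_0$ are bounded above and away from zero. It states that $\rho^\kappa,\theta^\kappa$ converge in $L^2((0,T)\times\T)$, and $u^\kappa$ weakly in $L^2(0,T;H^1)$, to the solution of $(NS_0)$. The proof is by compactness and gives no rate. In this article we replace these assumptions by finite energy and an upper bound on $\rho_0$, and we determine the exact rate.

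\medskip
We work with the mass coordinate $y\in\T$. Let $X(t,y)$ be the position of the particle $y$, and $v=\partial_yX$ the specific volume. From now on $u,\theta,E,\sigma$ are functions of $(t,y)$, and a tilde marks their Eulerian counterparts. The system becomes
\begin{equation}\tag{$L_\kappa$}
\partial_tv=\partial_yu,\quad \partial_tu=\partial_y\sigma,\quad \partial_tE=\partial_y(\sigma u+q),\qquad
v\sigma=\partial_yu-R\theta,\quad vq=\kappa\partial_y\theta .
\end{equation}
We choose the origin of $x$ so that $\int_0^1X\,dy=0$. Then $X$ is determined by $v$, $\partial_tX=u$, and $\rho(t)$ is the image of $dy$ under $X(t,\cdot)$.

Fix $T,\cE>0$ and $\overline\rho\ge1$. Let $\cU=\cU(\overline\rho,\cE)$ be the set of triples $U_0=(v_0,u_0,\theta_0)$ such that $u_0\in L^2(\T)$, $v_0$ and $\theta_0$ are nonnegative measures, and
\begin{equation}\label{data}
v_0\ge\frac{dy}{\overline\rho},\qquad\int v_0=1,\qquad\int u_0=0,\qquad\int E_0=\int\Big(\theta_0+\frac{u_0^2}2\Big)\le\cE .
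\end{equation}
A singular part of $v_0$ represents vacuum, and an atom of $\theta_0$ a point release of heat. We call $U_0$ \emph{integrable} if it belongs to $\cY=L^1\times L^2\times L^1$. In Eulerian terms, the integrable data are those with
\[
0<\rho_0\le\overline\rho\ \text{ a.e.},\qquad\tilde\theta_0\ge0,\qquad\int\rho_0\Big(\tilde\theta_0+\frac{\tilde u_0^2}2\Big)\le\cE .
\]
Data converge \emph{weakly} if $(v_0,u_0,E_0)$ converges in the sense of distributions, and \emph{strongly} if they converge in $\cY$.

\begin{definition}\label{def:bal}
A triple $U=(v,u,\theta)$ \emph{satisfies the balance laws} with datum $U_0\in\cU$ if $v(t),\theta(t)$ are nonnegative measures, $v(t)\ge c\,dy$ for some $c>0$, $u\in L^\infty(0,T;L^2)$, and there are
\[
\sigma\in L^2((0,T)\times\T)\ \text{ with }\ \sqrt t\,\partial_y\sigma\in L^2((0,T)\times\T),\qquad Q\in L^\infty(0,T;L^2),
\]
such that for almost every $t$
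\begin{equation}\label{bal}
\begin{gathered}
v=v_0+\partial_y\int_0^tu,\qquad u=u_0+\partial_y\int_0^t\sigma,\qquad E=E_0+\partial_y\Big(\int_0^t\sigma u+Q\Big),\\
v\sigma=\partial_yu-R\theta .
\end{gathered}
\end{equation}
If $Q=0$, we say that $U$ is a \emph{solution of $(L_0)$}.
\end{definition}

For $\kappa>0$ and smooth data with $v_0,\theta_0>0$, the system $(L_\kappa)$ has a unique global smooth solution, and $v,\theta$ remain positive (\cite{KS} and parabolic regularity; see \cite{GJ} for the torus). This is the only result on the Navier-Stokes system that the proofs of our theorems use. Such a solution satisfies \eqref{bal} with $Q=\int_0^tq$. If $(\varphi_n)$ is a mollifier and $U_0\in\cU$, the smooth data
\begin{equation}\label{reg}
\Big(v_0*\varphi_n,\ \sqrt{1-1/n}\;u_0*\varphi_n,\ (1-1/n)\,\theta_0*\varphi_n+\cE/n\Big)\in\cU
\end{equation}
converge to $U_0$ weakly, and strongly if $U_0$ is integrable.

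\begin{definition}\label{def:adm}
Let $\kappa>0$. An \emph{admissible solution} of $(L_\kappa)$ with datum $U_0\in\cU$ is a limit, in the sense of distributions, of smooth solutions of $(L_\kappa)$ whose data lie in $\cU$ and converge to $U_0$. The convergence of the data is required to be strong if $U_0$ is integrable, and weak otherwise.
\end{definition}

In the statements below $C$ depends only on $R,\overline\rho,\cE,T$, and
\[
\ek=\sqrt{\kappa\ln(2/\kappa)} .
\]
The first theorem gives bounds that are uniform in $\kappa$.

\begin{theorem}\label{thm:1}
Let $0<\kappa\le1$ and $U_0\in\cU$. Admissible solutions exist. Each of them satisfies the balance laws, with
\begin{equation}\label{bounds}
v\ge\frac1C,\qquad\sup_t\nm u_2^2+\int_0^T\big(\nm\sigma_2^2+t\nm{\partial_y\sigma}_2^2\big)\le C,\qquad\nm Q_{L^\infty(0,T;L^2)}\le C\ek .
\end{equation}
If $U_0$ is integrable, each of them belongs to $C([0,T];\cY)$ and solves $(L_\kappa)$ and $(NS_\kappa)$ in the sense of distributions.
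\end{theorem}

The second one shows that the limit problem is well posed.

\begin{theorem}\label{thm:2}
For every $U_0\in\cU$, the system $(L_0)$ has exactly one solution $U$, and it satisfies \eqref{bounds} with $Q=0$. If $U_0$ is integrable, then $U\in C([0,T];\cY)$ and $U$ solves $(NS_0)$ in the sense of distributions.

Moreover, let $U^n$ be smooth solutions with conductivities $\kappa_n\to0$, whose data lie in $\cU$ and converge weakly (resp.\ strongly) to $U_0$. Then $U^n\to U$ in the sense of distributions (resp.\ in $C([0,T];\cY)$).
\end{theorem}

We now state the main result. We write $\cW_2$ for the quadratic Wasserstein distance on $\T$.

\begin{theorem}\label{thm:main}
Let $U_0\in\cU$, let $U$ be the solution of $(L_0)$, and for $0<\kappa\le1$ let $U^\kappa$ be any admissible solution of $(L_\kappa)$ with the same datum.
\begin{itemize}
\item[(a)] We have
\[
\sup_{0\le t\le T}\nm{X^\kappa-X}_2+\nm{u^\kappa-u}_{L^2((0,T)\times\T)}\le C\ek ,
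\]
and in particular $\cW_2(\rho^\kappa(t),\rho(t))\le C\ek$ on $[0,T]$.
\item[(b)] If $U_0$ is integrable, then
\[
\int_0^T\!\!\int_\T\rho^\kappa|\tilde u^\kappa-\tilde u|^2\,dx\,dt\le C\ek^2 .
\]
Moreover, as $\kappa\to0$, $U^\kappa\to U$ in $C([0,T];\cY)$, and $\rho^\kappa$, $\rho^\kappa\tilde u^\kappa$, $\rho^\kappa(\tilde u^\kappa)^2$, $\rho^\kappa\tilde\theta^\kappa$ converge to $\rho$, $\rho\tilde u$, $\rho\tilde u^2$, $\rho\tilde\theta$ in $C([0,T];L^1(\T))$.
\item[(c)] Assume that
\begin{equation}\label{hoff}
v_0\le M,\qquad\theta_0\le M,\qquad\nm{\partial_yu_0}_2\le M,
\end{equation}
and that $U^\kappa$ is obtained from the data \eqref{reg}. Then $\ek$ can be replaced by $\sqrt\kappa$ in (a) and (b), with $C$ depending also on $M$.
\end{itemize}
\end{theorem}

Case (c) contains the setting of \cite{GJ}; see Remark \ref{rem:hoff}. Neither of the two rates can be improved.

\begin{theorem}\label{thm:opt}
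There are $c,\kappa_0>0$, depending only on $R$ and $T$, such that the following holds for $0<\kappa\le\kappa_0$.
\begin{itemize}
\item[(a)] Let $U_0\in\cU(1,2)$ with $v_0=1$, $u_0=0$ and $\theta_0([-\kappa,\kappa])\ge1$. Then
\[
\cW_2(\rho^\kappa(T),\rho(T))\ge c\,\ek .
\]
This applies to smooth data depending on $\kappa$, and to the fixed datum $\theta_0=1+\delta_0$.
\item[(b)] There is a smooth $U_0\in\cU(2,1)$, satisfying \eqref{hoff} with $M=3/2$ and $\theta_0\ge1/2$, such that $\nm{X^\kappa(T)-X(T)}_2\ge c\sqrt\kappa$.
\end{itemize}
\end{theorem}

We do not treat unbounded initial densities. We do not claim uniqueness for $\kappa>0$, which is why Theorem \ref{thm:main} is stated for every admissible solution. For non-integrable data and $\kappa>0$, admissible solutions are defined as limits, and we do not give a meaning to the relation $vq=\kappa\partial_y\theta$.

Section \ref{s1} contains the a priori estimates. A continuation argument bounds the stress in terms of $\overline\rho$ and the energy alone. Then comes the main step, a bound on the cumulated heat flux $Q$ which does not use any regularity of the diffusivity $\kappa/v$ (Lemma \ref{lem:flux}). Section \ref{s2} deals with compactness and proves Theorem \ref{thm:1}. Section \ref{s3} shows that solutions depend on $Q$ in a Lipschitz way, and concludes.

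\begin{notation}
We write $\nm\cdot_p$ for the norm of $L^p(\T)$, and $\int$ without bounds for the integral over $\T$. Subscripts $t,y$ denote derivatives. The letters $C,c$ stand for positive constants depending on $R,\overline\rho,\cE,T$, and also on $M$ when a bound by $M$ is assumed. We often use
\begin{equation}\label{GN}
\nm z_\infty^2\le\nm z_2^2+2\nm z_2\nm{z_y}_2 .
\end{equation}
\end{notation}

\begin{notation}
For a smooth solution, the temperature satisfies
\begin{equation}\label{heat}
\theta_t=(b\,\theta_y)_y+f,\qquad b=\frac\kappa v,\qquad f=\sigma u_y=v\sigma^2+R\sigma\theta .
\end{equation}
We denote by $S(t,s)$ the evolution operator of $z_t=(bz_y)_y$. It preserves positivity and contracts $L^1$ and $L^\infty$.
\end{notation}

\section{A priori estimates}\label{s1}

In this section $(v,u,\theta)$ is a smooth solution of $(L_\kappa)$, with $0<\kappa\le1$ and datum in $\cU$. The three integrals in \eqref{data} are conserved.

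\subsection{Specific volume and temperature}

We start with the representation formula of \cite{KS}. Let $\Phi_0$ be the primitive of $u_0$ with zero mean, and $\Phi=\Phi_0+\int_0^t\sigma$. Thus $\Phi_y=u$.

\begin{prop}\label{p:v}
We have $|\Phi|\le C$ and
\begin{equation}\label{rep}
v=e^{\Phi}\Big(v_0e^{-\Phi_0}+R\int_0^t\theta e^{-\Phi}\Big).
\end{equation}
Hence $c\,(v_0+\int_0^t\theta)\le v\le C(v_0+\int_0^t\theta)$, and in particular $v\ge c$.
\end{prop}
\begin{proof}
The oscillation of $\Phi(t)$ is at most $\nm u_1\le C$, and its mean for the probability measure $v\,dy$ satisfies
\begin{equation}\label{meanPhi}
\frac d{dt}\int v\Phi=\int u_y\Phi+\int v\sigma=-\int(u^2+R\theta).
\end{equation}
So $|\Phi|\le C$. Finally $v_t=\sigma v+R\theta$ reads $(ve^{-\Phi})_t=R\theta e^{-\Phi}$.
\end{proof}

\begin{prop}\label{p:Z}
We have $\kappa\int_0^T\int\theta^2\le C$.
\end{prop}
\begin{proof}
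Let $e_0=\int E$, and define $Z$ by $Z_y=E-e_0$ and $\int vZ=0$. Then $|Z|\le\cE$, and $Z_t-\sigma u-q$ does not depend on $y$. Since $v(\sigma u+q)=(u^2/2+\kappa\theta)_y-R\theta u$, we obtain
\[
\frac12\frac d{dt}\int vZ^2+\int\Big(\frac{u^2}2+\kappa\theta\Big)(E-e_0)=-\int uZ\,(R\theta+E-e_0).
\]
The right-hand side is at most $C\int|u|(E+1)\le\frac14\int u^2E+C$. It remains to integrate in time and to use $E\ge\theta$.
\end{proof}

\subsection{\texorpdfstring{Bounds on $\sigma$}{Bounds on sigma}}

As in \cite{Li19,Li20,GJ} we use the equation of the stress, and as in \cite{Ho} we use weights in time. Set
\[
A_1=\int v\sigma^2,\quad A_2=\kappa\int\theta^2,\quad B_1=\int\sigma_y^2,\quad B_2=\int vq^2,\qquad A=A_1+A_2,\quad B=B_1+B_2 .
\]

\begin{prop}\label{p:sigma}
We have
\begin{equation}\label{main-est}
\sup_{0\le t\le T}tA+\int_0^T\big(A+tB+\sqrt t\,\nm\sigma_\infty^2\big)\le C .
\end{equation}
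Consequently,
\begin{equation}\label{conseq}
\int_0^t\nm\sigma_\infty\le Ct^{1/4},\qquad\int_0^T\nm f_1\le C,\qquad\nm{u_y(t)}_1\le Ct^{-1/2}.
\end{equation}
\end{prop}
\begin{proof}
We have $(v\sigma)_t=\sigma_{yy}-R\sigma u_y-Rq_y$. Multiply this by $\sigma$, and \eqref{heat} by $\kappa\theta$. Using $u_y\ge v\sigma$ and $v\ge c$, we get
\begin{align*}
\tfrac12A_1'+B_1&=-\big(R+\tfrac12\big)\int\sigma^2u_y+R\int q\sigma_y\le C\nm\sigma_\infty A_1+\tfrac12B_1+C_0B_2,\\
\tfrac12A_2'+B_2&=\kappa\int\theta f\le\kappa\nm\theta_\infty A_1+R\nm\sigma_\infty A_2 .
\end{align*}
Since $\int v=1$ and $\int v\sigma=-R\int\theta$,
\[
\nm\sigma_\infty\le C+B_1^{1/2},\qquad\kappa\nm\theta_\infty\le\kappa\int\theta+\int v|q|\le C+B_2^{1/2}.
\]
By Young's inequality, $\widehat A=A_1+(C_0+1)A_2$ therefore satisfies
\begin{equation}\label{riccati}
\widehat A'+\tfrac12B\le C(1+A)\widehat A .
\end{equation}

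Fix $t_1\in[0,T)$ and let $I(t)=\int_{t_1}^tA$. Multiplying \eqref{riccati} by $t-t_1$ and applying Gr\"onwall's lemma, we find
\[
(t-t_1)A(t)+\int_{t_1}^t(s-t_1)B\,ds\le Ce^{CI(t)} .
\]
By \eqref{GN}, $\nm\sigma_\infty^2\le C(A+A^{1/2}B^{1/2})$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}\label{siginf}
\int_{t_1}^t\sqrt{s-t_1}\,\nm\sigma_\infty^2\,ds\le Ce^{CI(t)},\qquad\int_{t_1}^t\nm\sigma_\infty\le C(t-t_1)^{1/4}e^{CI(t)} .
\end{equation}
On the other hand, the kinetic energy satisfies
\begin{equation}\label{kin}
\frac12\frac d{dt}\nm u_2^2+A_1=-R\int\sigma\theta\le R\,\cE\nm\sigma_\infty .
\end{equation}
Together with Proposition \ref{p:Z} and \eqref{siginf}, this yields
\[
I(t)\le C_1+C_2(t-t_1)^{1/4}e^{C_2I(t)},
\]
where $C_1,C_2$ do not depend on $t_1$. Choose $\delta>0$ with $C_2\delta^{1/4}e^{C_2(C_1+1)}<1$. The continuous function $I$ vanishes at $t_1$ and cannot take the value $C_1+1$ while $t-t_1\le\delta$. Covering $[0,T]$ by intervals of length $\delta$, we obtain $\int_0^TA\le C$.

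The estimates above with $t_1=0$ now give \eqref{main-est} and the first bound in \eqref{conseq}. The other two follow from $\nm f_1\le A_1+C\nm\sigma_\infty$ and $\nm{u_y}_1\le A_1^{1/2}+C$.
\end{proof}

Under \eqref{hoff} we recover in a few lines some of the uniform bounds of \cite{GJ}.

\begin{prop}\label{p:hoff}
If \eqref{hoff} holds, then $v+\theta\le C$ and $\nm{u_y}_2\le C$ on $[0,T]$.
\end{prop}
\begin{proof}
Now $A(0)\le C$, so \eqref{riccati} and \eqref{main-est} give $\sup A+\int_0^T(B+\nm\sigma_\infty^2)\le C$. By \eqref{heat} and the maximum principle,
\[
\nm{\theta(t)}_\infty\le M+\int_0^t\big(\nm\sigma_\infty^2\nm v_\infty+R\nm\sigma_\infty\nm\theta_\infty\big).
\]
By Proposition \ref{p:v}, $\nm{v(t)}_\infty\le C(1+\sup_{[0,t]}\nm\theta_\infty)$. Gr\"onwall's lemma bounds $\theta$ and $v$. Then $u_y=v\sigma+R\theta$ is bounded in $L^2$.
\end{proof}

\subsection{Bounds on the heat flux}

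Recall that $Q=\int_0^tq$. The next proposition is the source of the logarithm.

\begin{prop}\label{p:log}
For every $y\in\T$, $\displaystyle\int_0^T\frac\theta v(t,y)\,dt\le C\ln(2/\kappa)$.
\end{prop}
\begin{proof}
Since $Q_y=\theta-\theta_0-\int_0^tf$, the oscillation of $Q(t)$ is bounded by $C$. Moreover
\begin{equation}\label{vQ}
(vQ)_t=\kappa\theta_y+u_yQ .
\end{equation}
Hence $|\frac d{dt}\int vQ|=|\int u_yQ|\le C\nm{u_y}_1$, and $|Q|\le C$ by \eqref{conseq}. Integrating \eqref{vQ} in time, we see that $\kappa\,\partial_y\int_0^T\theta$ is bounded in $L^1$. Thus $\int_0^T\theta\,dt\le C/\kappa$ everywhere. By Proposition \ref{p:v},
\[
\int_0^T\frac\theta v\,dt\le C\ln\Big(1+\frac1{v_0}\int_0^T\theta\,dt\Big)\le C\ln(2/\kappa).\qedhere
\]
\end{proof}

We turn this into a bound on $Q$ by means of a linear estimate. Its constant does not depend on any upper or lower bound for the diffusivity.

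\begin{lemma}\label{lem:flux}
Let $b>0$, $g\ge0$ and $h\ge0$ be smooth on $[0,T]\times\T$, with $h_t=(bh_y)_y+g$. Assume that $\int_0^Tbh\,dt\le K$ for every $y$, where $K>0$. Then $H=\int_0^tbh_y$ satisfies
\[
\int\sup_{0\le t\le T}|H|^2\le C_*K\Big(K+\int h(0)+\int_0^T\!\!\int g\Big),
\]
where $C_*$ is an absolute constant.
\end{lemma}

The first step of the proof uses Kruzhkov's method of an additional space variable \cite{Kr}. The partition in the last step is of the kind used for Schr\"odinger operators \cite{Fe}.

\begin{proof}
We regard all functions as periodic functions on $\R$.

\emph{Step 1: an interior bound.} Let $z\ge0$ be a smooth solution of $z_t=(bz_y)_y$ on $[0,T]\times J$, where $J=[y_0-r,y_0+r]$, with $z(0)=0$. We claim that
\begin{equation}\label{interior}
z(t,y_0)\le\frac mr,\qquad m=\sup_s\int_Jz(s).
\end{equation}
By translation and scaling we may take $J=[-1,1]$. On the triangle $-1\le y_1\le y_2\le1$, the function $F(t,y_1,y_2)=\int_{y_1}^{y_2}z(t)$ solves
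\[
F_t=b(t,y_1)\,\partial_{y_1}^2F+b(t,y_2)\,\partial_{y_2}^2F .
\]
So does $\phi=m\big(1-(1+y_1)(1-y_2)\big)$, which is nonnegative on the triangle. We have $F=0$ at $t=0$ and on $\{y_1=y_2\}$. On the two other sides, $F\le m=\phi$. By the maximum principle $F\le\phi$. For $y_1=0$ this reads $\int_0^{y_2}z\le my_2$, and \eqref{interior} follows as $y_2\to0$.

\emph{Step 2: heat coming from far away.} Fix $\alpha<\beta$. Write $h=h^-+h^0+h^+$, where the three terms are the bounded solutions on $\R$ whose initial value and source are those of $h$ restricted to $(-\infty,\alpha)$, $[\alpha,\beta]$ and $(\beta,\infty)$. They are nonnegative, hence at most $h$, and they are smooth away from $y=\alpha,\beta$. By the Gaussian bounds for the fundamental solution \cite[Chapter 1]{Fr}, they decay rapidly, with their first derivative, at large distance from the support of their data. In particular
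\[
\Gamma=\sup_{t\le T,\ y<\beta}(\beta-y)^2h^+(t,y)<\infty .
\]
Let $y_0<\beta$ and $d=\beta-y_0$. Let $\chi$ be the piecewise affine function equal to $1$ for $|y-y_0|\le d/4$ and to $0$ for $|y-y_0|\ge d/2$. With $z=h^+$,
\[
\frac d{dt}\int_\R\chi^2z^2=-2\int_\R b\chi^2z_y^2-4\int_\R b\chi\chi'zz_y\le2\int_\R(\chi')^2\,z\,(bz).
\]
On the support of $\chi$ we have $z(0)=0$, $z\le4\Gamma/d^2$ and $\int_0^Tbz\,dt\le K$. Also $\int_\R(\chi')^2=8/d$. Hence $\int_\R\chi^2z^2\le64\,\Gamma K/d^3$. By \eqref{interior} with $r=d/4$ and the Cauchy-Schwarz inequality, $d^2z(t,y_0)\le\sqrt{512\,\Gamma K}$. Therefore $\Gamma\le512K$, that is,
\begin{equation}\label{far}
h^+(t,y)\le\frac{512K}{(\beta-y)^2}\ \text{ for }y<\beta,\qquad\text{and likewise}\qquad h^-(t,y)\le\frac{512K}{(y-\alpha)^2}\ \text{ for }y>\alpha .
\end{equation}

\emph{Step 3: a pointwise bound on $H$.} Let $\nu$ be the periodic measure with density $K+h(0)+\int_0^Tg\,dt$, and let $\alpha<y<\beta$. The contributions of $h^+$ and $h^-$ to $H(t,y)$ are $\int_{-\infty}^yh^+(t)$ and $-\int_y^\infty h^-(t)$. That of $h^0$ is
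\[
\int_{-\infty}^yh^0(t)-\int_\alpha^y\Big(h(0)+\int_0^tg\Big),
\]
a difference of two numbers in $[0,\nu([\alpha,\beta])]$. By \eqref{far},
\begin{equation}\label{pointwise}
\sup_t|H(t,y)|\le\nu([\alpha,\beta])+\frac{512K}{y-\alpha}+\frac{512K}{\beta-y}.
\end{equation}

\emph{Step 4: choice of $\alpha$ and $\beta$.} Divide $\R$ into consecutive intervals $I_j=[y_j,y_{j+1}]$ such that $|I_j|\,\nu_j=K$, where $\nu_j=\nu(I_j)$. Their lengths are bounded below, and are at most $1$ because $\nu\ge K\,dy$. For $y$ inside $I_j$ we use \eqref{pointwise} with $\beta\in\{y_{j+1},y_{j+2}\}$ and $\alpha\in\{y_j,y_{j-1}\}$. Since $K/|I_{j\pm1}|=\nu_{j\pm1}$, the best of these choices gives
\[
\sup_t|H(t,y)|\le513\Big(\nu_j+\min\Big(\frac K{y_{j+1}-y},\nu_{j+1}\Big)+\min\Big(\frac K{y-y_j},\nu_{j-1}\Big)\Big).
\]
Now $|I_j|\nu_j^2=K\nu_j$, and $\int_0^\infty\min(K/s,a)^2ds=2Ka$ for $a>0$. So the integral of $\sup_t|H|^2$ over $I_j$ is at most an absolute constant times $K(\nu_{j-1}+\nu_j+\nu_{j+1})$. We sum over the intervals that meet $[0,1]$. These intervals and their neighbours lie in $[-2,3]$, and the lemma follows.
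\end{proof}

The source $f$ in \eqref{heat} has no sign, so we introduce an integrating factor. By \eqref{conseq}, there is a smooth function $G(t)$ with $G(0)=0$, $G'\ge R\nm\sigma_\infty$ and $G(T)\le C$.

\begin{prop}\label{p:Q}
Let $H=\int_0^te^Gq$. Then
\begin{equation}\label{QH}
\sup_t\big(\nm Q_2+\nm H_2\big)\le C\ek,\qquad\theta\ge c\,(\theta_0+H_y).
\end{equation}
If \eqref{hoff} holds, $\ek$ can be replaced by $\sqrt\kappa$.
\end{prop}
\begin{proof}
The function $h=e^G\theta$ solves $h_t=(bh_y)_y+g$ with
\[
g=e^G\big(v\sigma^2+(R\sigma+G')\theta\big)\ge0,\qquad\int_0^T\!\!\int g\le C .
\]
By Proposition \ref{p:log}, Lemma \ref{lem:flux} applies with $K=C\ek^2\le C$. Under \eqref{hoff}, it applies with $K=C\kappa$ by Proposition \ref{p:hoff}. This bounds $\sup_t|H|$ in $L^2$. Next, $Q=e^{-G}H+\int_0^tG'e^{-G}H$, so that $|Q|\le\sup_t|H|$. Finally, $\theta\ge ch$ and $h=\theta_0+\int_0^tg+H_y$.
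\end{proof}

\subsection{Lower bound on the density}

The next bound is used only for Theorem \ref{thm:opt}. The classical argument gives $v\le Ce^{C/\kappa}$ (see \cite[Propositions 6 and 11]{GJ}).

\begin{prop}\label{p:low}
If $v_0\le M$, then $v\le C/\ek^2$ on $[0,T]\times\T$.
\end{prop}
\begin{proof}
Let $m(t)=1+\int_0^t\nm\theta_\infty$ and $r(t)=\kappa\int_0^tds/m\le T$. By Proposition \ref{p:v}, $v\le Cm$, so $b\ge c\,r'(t)$. Nash's argument \cite{Na} gives
\begin{equation}\label{nash}
\nm{S(t,s)}_{L^1\to L^\infty}\le C\,(r(t)-r(s))^{-1/2}.
\end{equation}
Indeed, let $z_t=(bz_y)_y$ with $\int z=0$ and $\nm{z(s)}_1\le1$. Nash's inequality $\nm z_2^6\le4\nm z_1^4\nm{z_y}_2^2$ yields $\frac d{dt}\nm z_2^2\le-c\,r'\nm z_2^6$. As $r\le T$, it follows that $\nm{S(t,s)}_{L^1\to L^2}\le C(r(t)-r(s))^{-1/4}$. The adjoint obeys the same bound, and \eqref{nash} follows by composition.

By Duhamel's formula and \eqref{conseq}, for any $t_1\in[0,T)$ there is a measure $\lambda=\delta_{t_1}+\nm f_1ds$, of mass at most $C$, such that
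\begin{equation}\label{duh}
\nm{\theta(t)}_\infty\le C\int_{[t_1,t]}(r(t)-r(s))^{-1/2}\,d\lambda(s)\qquad\text{for }t>t_1 .
\end{equation}
Take first $t_1=0$. For $s\le s'\le t$ we have $r(s')-r(s)\ge\kappa(s'-s)/m(t)$. Integrating \eqref{duh} gives $m(t)\le1+C\sqrt{m(t)\,t/\kappa}$, hence
\begin{equation}\label{mlin}
m(t)\le C(1+t/\kappa).
\end{equation}
This proves the proposition unless $\kappa$ is small, which we now assume.

Take $t_1=\kappa$, $t_2=\sqrt\kappa$, and set $\ell=\kappa^{-1}\sqrt{r(t_2)-r(t_1)}$. Since $(\ln m)'=\nm\theta_\infty r'/\kappa$, \eqref{duh} gives $\ln(m(t_2)/m(t_1))\le C\ell$. By \eqref{mlin}, $m(t_2)\le Ce^{C\ell}$. But $\kappa^2\ell^2\ge\kappa(t_2-t_1)/m(t_2)$. Therefore $\ell^2e^{C\ell}\ge c\,\kappa^{-1/2}$, and
\[
\ell\ge c\ln(2/\kappa).
\]

The function $e^{-G}\theta$ is a subsolution of $z_t=(bz_y)_y+v\sigma^2$. For $t\ge t_2$, \eqref{nash} and the maximum principle give
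\[
\nm{\theta(t)}_\infty\le\frac C{\kappa\ell}+C\int_{t_1}^t\nm\sigma_\infty^2\,m .
\]
Let $\Theta(t)=\sup_{[t_2,t]}\nm\theta_\infty$ for $t\ge t_2$, and $\Theta(t)=0$ before. For $s\ge t_1$, \eqref{mlin} implies
\[
m(s)\le C\kappa^{-1}\min(s,t_2)+s\,\Theta(s)\le C\kappa^{-3/4}\sqrt s+s\,\Theta(s).
\]
By \eqref{main-est} and Gr\"onwall's lemma, $\Theta(T)\le C/(\kappa\ell)+C\kappa^{-3/4}\le C/\ek^2$. The same bound follows for $m(T)$, hence for $v$.
\end{proof}

\section{Compactness results}\label{s2}

In this section $U^n$ is a sequence of smooth solutions with conductivities $\kappa_n\in(0,1]$, where $\kappa_n\to\kappa\in[0,1]$, and with data $U_0^n\in\cU$. We set $\varepsilon_0=0$.

\subsection{Weakly convergent data}

\begin{prop}\label{p:weak}
Assume that $U_0^n\to U_0$ weakly. Then a subsequence of $U^n$ converges in the sense of distributions to a triple which satisfies the balance laws with datum $U_0$, and the bounds \eqref{bounds}. In particular $Q=0$ if $\kappa=0$.
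\end{prop}
\begin{proof}
Let $0<\tau<T$. The sequence $v^n$ is bounded in $L^\infty(0,T;L^1)$, and $v^n_t$ in $L^\infty(0,T;H^{-1})$. By Proposition \ref{p:sigma}, $u^n$ is bounded in $L^\infty(\tau,T;W^{1,1})$, and $u_t^n=\sigma^n_y$ in $L^2(\tau,T;L^2)$. By Ascoli's theorem and the energy bound, along a subsequence,
\[
v^n\to v\ \text{ in }C([0,T];H^{-1}),\qquad u^n\to u\ \text{ in }C([\tau,T];L^2)\text{ and in }L^2((0,T)\times\T).
\]
We may also assume that $\sigma^n$ converges weakly in $L^2((0,T)\times\T)$ and in $L^2(\tau,T;H^1)$, for every $\tau$, and that $Q^n$ and $\theta^n$ converge weakly-$*$. Each of the products $v^n\sigma^n$, $\sigma^nu^n$ and $(u^n)^2$ then pairs a strongly convergent factor with a weakly convergent one. So \eqref{bal} passes to the limit. The bounds come from Propositions \ref{p:v}, \ref{p:sigma} and \ref{p:Q}.
\end{proof}

\subsection{Strongly convergent data}

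\begin{prop}\label{p:strong}
If $U_0^n\to U_0$ strongly, then $(U^n)$ is relatively compact in $C([0,T];\cY)$.
\end{prop}
\begin{proof}
We omit the index $n$. All estimates are uniform in $n$.

\emph{Step 1: the initial layer.} By \eqref{kin} and \eqref{conseq},
\[
\frac12\nm{u(t)-u_0}_2^2+\int_0^tA_1\le Ct^{1/4}-\int u_0\,(u(t)-u_0).
\]
The difference $u(t)-u_0$ is bounded in $L^2$, and is $O(\sqrt t)$ in $H^{-1}$. Since the initial velocities form a relatively compact subset of $L^2$, the right-hand side tends to $0$ with $t$, uniformly in $n$. With the proof of Proposition \ref{p:weak}, this shows that $(u^n)$ is relatively compact in $C([0,T];L^2)$. It also shows that
\[
\eta(\tau):=\sup_n\int_0^\tau\nm{f^n}_1\longrightarrow0\qquad\text{as }\tau\to0 .
\]
By \eqref{main-est}, $\nm f_1$ is bounded in $L^2(\tau,T)$. So $\int_s^t\nm f_1\to0$ uniformly as $t-s\to0$.

\emph{Step 2: translations.} Fix $\delta>0$ and let $\omega(z)=\sup_{|h|\le\delta}\nm{z(\cdot+h)-z}_1$. The operator $S=S(t,s)$ does not increase $\nm{z_y}_1$, because $z_y$ solves $(z_y)_t=(bz_y)_{yy}$, whose adjoint equation obeys the maximum principle. The average $z^\delta=\delta^{-1}\int_0^\delta z(\cdot+h)\,dh$ satisfies $\nm{z-z^\delta}_1\le\omega(z)$ and $\delta\nm{z^\delta_y}_1\le\omega(z)$. Therefore
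\[
\omega(Sz)\le3\,\omega(z).
\]
We also have $\omega(\phi z)\le\nm\phi_\infty\omega(z)+\sqrt\delta\,\nm{\phi_y}_2\nm z_1$. Let $\Omega(t)=\sup_{s\le t}\omega(\theta(s))$. From \eqref{rep} and \eqref{heat},
\begin{align*}
\omega(v(t))&\le C\big(\omega(v_0)+\sqrt\delta+t\,\Omega(t)\big),\\
\omega(f)&\le\nm\sigma_\infty^2\,\omega(v)+R\nm\sigma_\infty\Omega+C\sqrt\delta\,(1+\nm\sigma_\infty)\nm{\sigma_y}_2 .
\end{align*}
We insert these bounds in Duhamel's formula for times $s\ge\tau$, and use Step 1 for $s\le\tau$. This gives
\[
\Omega(t)\le3\,\omega(\theta_0)+2\eta(\tau)+C_\tau\big(\omega(v_0)+\sqrt\delta\big)+C\int_0^t\big(s\nm\sigma_\infty^2+\nm\sigma_\infty\big)\Omega\,ds .
\]
Apply Gr\"onwall's lemma, then let $\delta\to0$ and $\tau\to0$. We find that $\omega(\theta(t))$ and $\omega(v(t))$ tend to $0$ with $\delta$, uniformly in $n$ and $t$. By the Riesz-Kolmogorov theorem, all the $\theta^n(t)$ and $v^n(t)$ lie in one compact subset of $L^1$.

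\emph{Step 3: equicontinuity in time.} If $z_0\in H^1$ and $z=S(t,s)z_0$, then
\[
\frac d{dt}\nm{z-z_0}_2^2=-2\int bz_y(z-z_0)_y\le\frac12\int b\,(\partial_yz_0)^2\le C\nm{\partial_yz_0}_2^2 .
\]
By density, $S(t,s)$ tends to the identity as $t-s\to0$, uniformly in $n$ and on compact subsets of $L^1$. Duhamel's formula and Steps 1 and 2 show that $(\theta^n)$ is equicontinuous with values in $L^1$. So is $(v^n)$, since $\nm{v_t}_1\le Ct^{-1/2}$. Ascoli's theorem concludes the proof.
\end{proof}

\subsection{Eulerian coordinates}

Let $U\in C([0,T];\cY)$ with $v\ge c$. Then $X(t,\cdot)$ is an absolutely continuous homeomorphism with Lipschitz inverse. The Eulerian fields are defined by $\rho\circ X=1/v$, $\tilde u\circ X=u$ and $\tilde\theta\circ X=\theta$.

\begin{lemma}\label{lem:euler}
For such triples, $\rho$, $\rho\tilde u$, $\rho\tilde u^2$ and $\rho\tilde\theta$ belong to $C([0,T];L^1)$, and depend continuously on $U\in C([0,T];\cY)$.
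\end{lemma}
\begin{proof}
These four functions are the images $X_\#z$ of $z=1,u,u^2,\theta$. It is enough to show that $X^n_\#z^n\to X_\#z$ in $L^1$ whenever $v^n\to v$ and $z^n\to z$ in $L^1$. In this situation $X^n\to X$ uniformly. For a continuous function $\varphi$,
\[
\nm{X^n_\#z^n-\varphi}_1=\nm{z^n-v^n\,\varphi\circ X^n}_1\longrightarrow\nm{z-v\,\varphi\circ X}_1=\nm{X_\#z-\varphi}_1 ,
\]
and the last quantity can be made arbitrarily small.
\end{proof}

\begin{prop}\label{p:sol}
If $U^n\to U$ in $C([0,T];\cY)$, then $U$ solves $(L_\kappa)$ and $(NS_\kappa)$ in the sense of distributions.
\end{prop}
\begin{proof}
We work on $(\tau,T)\times\T$, where $u^n$ is bounded by \eqref{conseq}. The functions $\sqrt{v^n}$, $1/\sqrt{v^n}$ and $\sqrt{v^n}u^n$ converge strongly in $L^2$. By \eqref{main-est}, along a subsequence, $\sqrt{v^n}\sigma^n$ and $\sqrt{v^n}q^n$ converge weakly in $L^2$. Their limits are $\sqrt v\sigma$ and $\sqrt vq$, where $\sigma$ and $q$ are the weak limits of $\sigma^n$ and $q^n$. Hence $(L_\kappa)$ passes to the limit.

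For a test function $\varphi(t,x)$, the Eulerian energy equation for $U^n$ reads
\[
\int_0^T\!\!\int\Big[E^n(\partial_t\varphi+u^n\partial_x\varphi)-v^n(\sigma^nu^n+q^n)\,\partial_x\varphi\Big]\,dy\,dt=0,
\]
where the derivatives of $\varphi$ are evaluated at $(t,X^n)$. It passes to the limit by the same convergences, and so do the mass and momentum equations. The relations $\tilde\sigma=\partial_x\tilde u-R\rho\tilde\theta$ and $\tilde q=\kappa\partial_x\tilde\theta$ follow from the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\kappa_n=\kappa$. Existence follows from Proposition \ref{p:weak}, applied to the data \eqref{reg}. The other assertions follow from Propositions \ref{p:weak}, \ref{p:strong} and \ref{p:sol}, applied to any sequence as in Definition \ref{def:adm}.
\end{proof}

\section{Stability result and conclusions}\label{s3}

\subsection{Stability with respect to the heat flux}

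We compare two solutions in weak norms, through primitives of the conserved quantities. For $\kappa>0$, stability estimates for rough solutions in mass coordinates go back to \cite{ZA}. Here no upper bound on $v$ or $\theta$ is available, and $\sigma$ is singular at $t=0$.

\begin{prop}\label{p:stab}
Let $U_1,U_2$ satisfy the balance laws with the same datum. Then
\begin{equation}\label{stab}
\int_0^Tt^{-3/4}\nm{u_1-u_2}_2^2+\sup_{0<t\le T}t^{-7/4}\nm{X_1-X_2}_2^2\le C\nm{Q_1-Q_2}_{L^\infty(0,T;L^2)}^2 .
\end{equation}
Here $C$ depends only on $R$, $T$ and the first two bounds in \eqref{bounds} for $U_1,U_2$. If $Q_1=Q_2$, then $U_1=U_2$.
\end{prop}
\begin{proof}
We write $\nm\cdot=\nm\cdot_2$, and a bar denotes the average of the two solutions. By \eqref{GN},
\begin{equation}\label{sbar}
\int_0^T\big(\sqrt t\,\nm{\bar\sigma}_\infty^2+t\nm{\bar\sigma_y}^2\big)\le C .
\end{equation}
Set $Q=Q_1-Q_2$ and
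\[
w=\int_0^t(\sigma_1-\sigma_2),\qquad\xi=\int_0^tw_y,\qquad\zeta=Q+\int_0^t(\bar\sigma w_y-\bar\sigma_yw).
\]
Then $w_y=u_1-u_2$ and $\xi=X_1-X_2$. From \eqref{GN} and \eqref{sbar} we get the rough bounds
\begin{equation}\label{crude}
\nm{w_y}\le C,\quad\nm w\le C\sqrt t,\quad\nm w_\infty\le Ct^{1/4},\quad\nm\xi\le Ct,\quad\nm\zeta\le\nm Q+C .
\end{equation}

\emph{Step 1: the energy inequality.} We have $\sigma_1u_1-\sigma_2u_2=\bar\sigma w_y+\bar uw_t$ and $\bar u_t=\bar\sigma_y$. Integrate by parts on $[\tau,t]$, and let $\tau\to0$ using \eqref{crude}. The energy balance gives $E_1-E_2=(\zeta+\bar uw)_y$, that is,
\begin{equation}\label{dtheta}
\theta_1-\theta_2=\zeta_y+\bar u_yw .
\end{equation}
Subtracting the two relations $v_i\sigma_i=\partial_yu_i-R\theta_i$, we obtain for almost every $t$, in $H^{-1}$,
\begin{equation}\label{weq}
\bar vw_t-w_{yy}=-\bar\sigma\xi_y-R\zeta_y-R\bar u_yw .
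\end{equation}
Let $D=\int w^2\,d\bar v$, so that $c\nm w^2\le D\le\nm w_\infty^2$. The map $t\mapsto\bar v$ is Lipschitz with values in $H^{-1}$, and $w\in H^1(\tau,T;H^1)$ for every $\tau>0$. Hence $D$ is locally absolutely continuous on $(0,T]$. Testing \eqref{weq} with $w$ gives
\[
\tfrac12D'+\nm{w_y}^2=\int\xi(\bar\sigma w)_y+R\int\zeta w_y+(2R-1)\int\bar uww_y ,
\]
and therefore
\begin{equation}\label{Dineq}
\tfrac12D'+\nm{w_y}^2\le\big(\nm{\bar\sigma}_\infty\nm\xi+R\nm\zeta+C\nm w_\infty\big)\nm{w_y}+\nm{\bar\sigma_y}\nm\xi\nm w_\infty .
\end{equation}
By \eqref{sbar} and \eqref{crude}, the integral of the right-hand side over $(0,t)$ is $O(t)$. So $D(t)=O(t)$.

\emph{Step 2: the weighted estimate.} By Step 1, the function
\[
P(t)=t^{-3/4}D(t)+\int_0^t\big(s^{-7/4}D+s^{-3/4}\nm{w_y}^2\big)\,ds
\]
is bounded and tends to $0$ with $t$. Since $\nm w_\infty^2\le C(D+D^{1/2}\nm{w_y})$, the Cauchy-Schwarz inequality gives
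\begin{equation}\label{winf}
\int_0^ts^{-5/4}\nm w_\infty^2\,ds\le CP(t),\qquad\nm{\xi(t)}^2\le t^{7/4}P(t).
\end{equation}
In the same way, by \eqref{sbar},
\[
\nm{\zeta(t)}\le\nm{Q(t)}+C\Big(\int_0^ts^{3/4}\nm{\bar\sigma}_\infty^2+s^{5/4}\nm{\bar\sigma_y}^2\Big)^{1/2}P(t)^{1/2}\le\nm{Q(t)}+CP(t)^{1/2}.
\]
Multiply \eqref{Dineq} by $t^{-3/4}$. The left-hand side becomes
\[
\tfrac12(t^{-3/4}D)'+\tfrac38t^{-7/4}D+t^{-3/4}\nm{w_y}^2 .
\]
By Young's inequality, for any $\epsilon>0$ the right-hand side is at most
\[
\epsilon\big(t^{-3/4}\nm{w_y}^2+t^{-5/4}\nm w_\infty^2\big)+C_\epsilon\Big[t^{-3/4}\big(\nm{\bar\sigma}_\infty^2\nm\xi^2+\nm\zeta^2+D\big)+t^{-1/4}\nm{\bar\sigma_y}^2\nm\xi^2\Big].
\]
We integrate in time, and absorb the first term by \eqref{winf} for $\epsilon$ small. This leaves
\[
P(t)\le C\nm Q_{L^\infty(0,T;L^2)}^2+C\int_0^t\big(s^{-3/4}+s\nm{\bar\sigma}_\infty^2+s\nm{\bar\sigma_y}^2\big)P(s)\,ds .
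\]
The kernel is integrable by \eqref{sbar}, so Gr\"onwall's lemma gives \eqref{stab}. If $Q=0$, then $w=\xi=\zeta=0$, and \eqref{dtheta} shows that $\theta_1=\theta_2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Existence follows from Proposition \ref{p:weak}, with the data \eqref{reg} and $\kappa_n=1/n$. Uniqueness is given by Proposition \ref{p:stab}. By uniqueness, in Propositions \ref{p:weak} and \ref{p:strong} the whole sequence converges to $U$ when $\kappa_n\to0$. For integrable data, Proposition \ref{p:sol} shows that $U$ solves $(NS_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Apply Proposition \ref{p:stab} to $U^\kappa$ and $U$, with the bounds \eqref{bounds}. The pair $(X^\kappa,X)$ defines a coupling of $\rho^\kappa$ and $\rho$, whence the bound on $\cW_2$.

(b) Let $\kappa_n\to0$. By Proposition \ref{p:strong}, there is a smooth solution of $(L_{\kappa_n})$, with datum in $\cU$, at distance at most $1/n$ from $U^{\kappa_n}$ in $C([0,T];\cY)$. These smooth solutions converge to $U$ by Theorem \ref{thm:2}. So $U^\kappa\to U$ in $C([0,T];\cY)$, and Lemma \ref{lem:euler} gives the Eulerian convergences.

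It remains to estimate the Eulerian velocity. For the solution $U$ and for almost every $y$, we have $v_t=\sigma v+R\theta$ and $\theta_t=\sigma v_t$ on $(0,T)$. So the pressure $p=R\theta/v$ satisfies
\[
p_t=(R\sigma-p)(\sigma+p)\le C\sigma^2-p^2/2,\qquad\text{hence}\qquad(t^2p)_t\le2+Ct^2\nm\sigma_\infty^2 .
\]
As $\nm p_1\le C$, we have $t^2p\to0$ almost everywhere along a sequence of times tending to $0$. With \eqref{sbar}, this gives $p\le C/t$. Thus $\tilde u(t)$ is Lipschitz, with constant $\nm{\sigma+p}_\infty\le\nm\sigma_\infty+C/t$. Consequently
\[
\int\rho^\kappa|\tilde u^\kappa-\tilde u|^2dx=\int|u^\kappa-\tilde u(t,X^\kappa)|^2dy\le2\nm{u^\kappa-u}_2^2+C\big(\nm\sigma_\infty^2+t^{-2}\big)\nm{X^\kappa-X}_2^2 .
\]
By \eqref{stab} and \eqref{sbar}, the integral in time of the right-hand side is at most $C\ek^2$.

(c) The data \eqref{reg} satisfy \eqref{hoff} with $M+\cE$ in place of $M$. Proposition \ref{p:Q} then gives $\nm{Q^\kappa}_{L^\infty(0,T;L^2)}\le C\sqrt\kappa$, and we argue as above.
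\end{proof}

\begin{remark}\label{rem:hoff}
The data of \cite{GJ} satisfy \eqref{hoff}. By \cite[Theorem 2]{GJ}, for such data the ``\`a la Hoff'' solution is unique and obeys bounds that are uniform under the regularisation \eqref{reg}. It is therefore the solution $U^\kappa$ of case (c) if $\kappa>0$, and the solution $U$ if $\kappa=0$. By Proposition \ref{p:hoff}, $\rho^\kappa$, $1/\rho^\kappa$ and $\tilde\theta^\kappa$ are bounded, and $\tilde u^\kappa$ is bounded in $L^\infty(0,T;H^1)$. So Theorem \ref{thm:main} implies \cite[Theorem 4]{GJ}, with convergence of $\rho^\kappa$ and $\tilde\theta^\kappa$ in $C([0,T];L^2)$.
\end{remark}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a) Every datum in $\cU(1,2)$ has $v_0=1$. So Proposition \ref{p:low} applies to the smooth solutions that define $U^\kappa$, and in the limit
\[
\rho^\kappa(T)\ge c\,\ek^2\qquad\text{on }\T .
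\]
On the other hand, $U$ is the limit of the smooth solutions with data \eqref{reg} and conductivities $1/n$. For these, $H^n\to0$ in \eqref{QH}. With Proposition \ref{p:v}, we get $v(T)\ge c\,\theta_0$ in the sense of measures. Thus $X(T,\cdot)$ increases by at least $c$ across $[-\kappa,\kappa]$, and there is an open arc $J$ of length $c$ whose mass for $\rho(T)$ is at most $2\kappa$.

Any coupling of $\rho^\kappa(T)$ and $\rho(T)$ must then carry a mass at least $c\,\ek^2-2\kappa$ from the middle third of $J$ to the complement of $J$. Since $\kappa=o(\ek^2)$, we obtain $\cW_2^2\ge c\,\ek^2$ for small $\kappa$.

(b) Let $u_0=0$ and $v_0=\theta_0=1+\frac12\cos(2\pi ny)$, where $n=\lceil L/\sqrt\kappa\rceil$ and $L\ge1$ will be chosen. For $\kappa=0$ this state is stationary, with $\sigma=-R$. For $\kappa>0$ the solution is smooth and $1/n$-periodic.

Multiplying \eqref{heat} by $\theta$ and using Proposition \ref{p:hoff} and \eqref{conseq}, we get $\kappa\int_0^T\nm{\theta_y}_2^2\le C$. By Poincar\'e's inequality on a period, $\theta$ differs from its spatial mean by at most $C/L$ in $L^2((0,T)\times\T)$. The oscillation of $\Phi(t)$ is at most $\int_0^{1/n}|u|\le C/n\le C/L$. Since $\Phi_0=0$ and $\int E=1$, \eqref{meanPhi} gives
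\[
a:=\int v\Phi(T)\le-\min(2,R)\,T .
\]
By \eqref{rep}, $v^\kappa(T)-e^av_0$ is within $C/L$ of a constant in $L^2$. Hence
\[
\Big|\int\big(v^\kappa(T)-v_0\big)\cos(2\pi ny)\,dy\Big|\ge\frac{1-e^a}4-\frac CL\ge c
\]
for $L$ large enough, depending only on $R$ and $T$. The left-hand side is at most $2\pi n\nm{X^\kappa(T)-X(T)}_2$, and $n\le2L/\sqrt\kappa$.
\end{proof}

\begin{remark}
The proof of (a) shows that Proposition \ref{p:low} is also optimal. For $\theta_0=1+\delta_0$, the limit has a vacuum interval, and a bound $\rho^\kappa(T)\ge\lambda$ forces $\cW_2^2\ge c\lambda$. By Theorem \ref{thm:main}, $\lambda\le C\ek^2$. The minimum of the density is thus exactly of order $\kappa|\ln\kappa|$.
\end{remark}

\end{document}
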